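\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\mathrm{Re}\,}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{An Operator-Norm Criterion for Multi-Body Lattice Gases}
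\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We prove a convergence criterion for the expansions of lattice gases which does not require the interaction to be absolutely summable.
	To any gas whose partition function has no zeros in a polydisc, one may add a complex multi-body potential of arbitrary range and order, subject only to a bound on the operator norm of its Hessian.
	Once the activities are corrected by the mean field, the partition function remains non-zero and the susceptibility remains bounded, uniformly in the volume.
	It follows that the virial expansion converges at low density, however large that norm is, and so does the Mayer series of a translation-invariant gas.
	For a pair potential, a bounded Fourier transform suffices.
	We also show that the Lee--Yang theorem is stable under such perturbations and that the norm bound is necessary up to constants.

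	\bigskip

	\noindent \emph{Mathematics Subject Classification}: 82B20 (82B05, 60H30).

	\medskip

	\noindent \emph{Keywords}: Lattice gas; multi-body interactions; non-summable potentials; Mayer and virial expansions; zeros of partition functions; stochastic localisation.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the convergence of Mayer and virial expansions for lattice gases whose interactions are not absolutely summable.
Its starting point is Neumann's multi-body Dobrushin--Sokal criterion \cite{neumann-i, neumann-ii}, which provides zero-free polydiscs and convergent cluster expansions for complex interactions of any order.
That criterion charges each site with the sum of the moduli of all Mayer functions involving it.
So, in one form or another, do the conditions of Koteck{\'y} and Preiss, of Dobrushin and Sokal and of Fern{\'a}ndez and Procacci, see \cite{kotecky-preiss, dobrushin, sokal, fernandez-procacci}, and the multi-body results in \cite{gallavotti-miracle-sole, nguyen-fernandez}.
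Barvinok's recent criteria \cite{barvinok-multi-spin, barvinok-field} sum Lipschitz constants instead.

Such sums diverge with the volume for dipolar forces, for slowly decaying oscillating potentials and for mean-field spin glasses.
Analyticity results in these situations rest on the structure of the particular model.
The dipole gas is treated by renormalisation group methods, see \cite{gawedzki-kupiainen, brydges-yau, dimock}.
Bencs, Huang, Lee, Liu and Regts \cite{bencs-et-al} exclude complex temperature zeros for Gaussian spin glasses without external field by averaging over the disorder.
For real parameters, by contrast, a general substitute for summability is known.
Glauber dynamics relaxes quickly if the coupling matrix has small operator norm, see \cite{bauerschmidt-bodineau, eldan-koehler-zeitouni}, and Anari, Jain, Koehler, Pham and Vuong \cite{anari-et-al} extended this to multi-body Hamiltonians whose Hessian has small operator norm.
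These results use the positivity of the Gibbs measure and do not locate zeros.

Our main result, Theorem~\ref{thm:main}, shows that the operator norm of the Hessian also governs analyticity.
It is a perturbation theorem around an arbitrary reference gas, about which we assume only that its partition function has no zeros in a polydisc.
The reference gas may thus be any of those covered by \cite{neumann-ii}, hard cores included, or a ferromagnet in a magnetic field at any temperature.
The perturbation may be complex, and we assume nothing about its range, order, signs or symmetries.

One adjustment is unavoidable.
A potential of arbitrarily small operator norm can produce zeros arbitrarily close to zero activity, because the mean field felt by a particle can be large.
The theorem says that this is the only obstruction: everything is analytic in the activities \emph{dressed} by the mean field.
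Expansions in the density do not see the dressing, and in translation-invariant systems it is a single bounded number.
Hence the virial expansion converges for every potential of bounded norm, and so does the Mayer series in the translation-invariant case (Theorem~\ref{thm:mayer-virial}).
In particular, this holds for every pair potential with bounded Fourier transform, at every temperature.
Proposition~\ref{prop:necessity} is a converse to the main theorem.

Fixing mean fields instead of external fields goes back to Thouless, Anderson and Palmer and to Plefka \cite{tap, plefka}.
It removes the graphs with bridges from the expansion, and each remaining graph is bounded by operator norms, cf.\ \cite{mingo-speicher}.
Summing these bounds gives a divergent series, however, and our proof uses no graphs.
We construct a random evolution of the Hamiltonian along which the complex Gibbs state is a martingale and the perturbation tends to zero on every sample path.
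This is a complex version of Eldan's stochastic localisation \cite{eldan, chen-eldan}.
The idea of representing a complex weight by a probability measure on a complexified space comes from the complex Langevin method, see \cite{parisi, salcedo, weingarten}.
The new ingredient is a choice of noise which confines the evolution to a region independent of the volume.

Section~\ref{sec:results} states and discusses the results.
Section~\ref{sec:prelims} derives a covariance inequality for the reference gas, Section~\ref{sec:martingale} introduces the martingale, and Section~\ref{sec:proofs} contains the proofs of the results.

\section{Setup and main results} \label{sec:results}

\subsection{Configurations and observables}

Let $\Lambda$ be a non-empty finite set of \emph{sites}.
A \emph{configuration} is a subset $X \subset \Lambda$ or, equivalently, its vector $n \in \{0,1\}^\Lambda$ of occupation numbers.
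We write $u^X := \prod_{x \in X} u_x$ for $u \in \C^\Lambda$.
An \emph{observable} is a complex function of the configuration, and we always identify it with its unique extension to a multi-affine polynomial on $\C^\Lambda$.
Derivatives and suprema refer to this extension, whereas products of observables are formed on configurations and then extended.

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the corresponding operator norm of a matrix.
We write $\|\cdot\|_\infty$ for the maximum norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm and $u \cdot v := \sum_x u_x v_x$, without conjugation.
Other products and functions of vectors are taken coordinatewise.

\subsection{Reference gas and perturbation}

The \emph{reference gas} is given by an arbitrary \emph{Boltzmann factor} $\kappa : \{X \subset \Lambda\} \to \C$, which is allowed to vanish.
We perturb it by a \emph{potential} $V : \{X \subset \Lambda \mid |X| \geq 2\} \to \C$ with energy $H_V(u) := \sum_X V(X) u^X$.
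For \emph{activities} $z \in \C^\Lambda$, let
\[
	Z(z, V) := \sum_{X \subset \Lambda} z^X \kappa(X) \e^{-H_V(X)}, \qquad
	\langle P \rangle := \frac{1}{Z(z,V)} \sum_{X \subset \Lambda} P(X) z^X \kappa(X) \e^{-H_V(X)},
\]
the latter provided $Z(z,V) \neq 0$, and let $\langle P ; Q \rangle := \langle PQ \rangle - \langle P \rangle \langle Q \rangle$.
The \emph{susceptibility} is the matrix $(\langle n_x ; n_y \rangle)_{x,y \in \Lambda}$.
We measure the perturbation in the norms
\[
	\|V\|_R := \sup_{\|u\|_\infty \leq R} \|\nabla^2 H_V(u)\|, \qquad R > 0.
\]
For a pair potential, $\|V\|_R$ is the operator norm of the matrix of couplings.

\subsection{The operator-norm criterion}

\begin{theorem} \label{thm:main}
	There are absolute constants $C \geq 1$ and $0 < c \leq \frac{1}{40C}$ with the following property.
	Let $z^0 \in (\C \setminus \{0\})^\Lambda$ and $\delta > 0$ be such that
	\be \label{eq:hypothesis}
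		Z(z^0 \e^h, 0) \neq 0 \quad \text{for all } h \in \C^\Lambda \text{ with } \|h\|_\infty \leq \delta,
	\ee
	and put $R := C(1 + \delta^{-1})$.
	Then there is a $\C^\Lambda$-valued function $h(\varphi, V)$, holomorphic near the set given by
	\be \label{eq:criterion}
		\|\varphi\|_\infty \leq \delta/5 \quad \text{and} \quad \|V\|_R \leq c \min\{\delta, \delta^2\},
	\ee
	such that, on this set, the activities $z = z^0 \e^{h(\varphi, V)}$ satisfy
	\be \label{eq:dressing}
		Z(z, V) \neq 0 \quad \text{and} \quad h(\varphi, V) - \langle \nabla H_V \rangle = \varphi.
	\ee
	Moreover, for all observables $P$ and $Q$,
	\be \label{eq:bounds}
		|\langle P \rangle| \leq \sup |P| \quad \text{and} \quad |\langle P ; Q \rangle| \leq C \delta^{-2} \sup \|\nabla P\| \, \sup \|\nabla Q\|,
	\ee
	where the suprema are taken over $\|u\|_\infty \leq R$.
	In particular, the susceptibility has operator norm at most $C \delta^{-2}$.
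\end{theorem}

Since $\partial_x H_V$ is the energy needed to insert a particle at $x$, we call $\langle \nabla H_V \rangle$ the \emph{mean field} and
\[
	\tilde z := z \e^{-\langle \nabla H_V \rangle} = z^0 \e^\varphi
\]
the \emph{dressed activity}.
At $V = 0$, the equation in \eqref{eq:dressing} reads $h = \varphi$.
By the implicit function theorem and analytic continuation along $\beta \mapsto \beta V$, it therefore has only one holomorphic solution.
In particular, $z$ depends on $z^0$ and $\varphi$ only through $\tilde z$.

We call $(\kappa, V)$ \emph{homogeneous} if both are invariant under a transitive group of permutations of $\Lambda$, such as the translations of a torus.
A scalar activity stands for the constant vector.
In this situation the dressing can be undone.

\begin{cor} \label{cor:homogeneous}
	Let $(\kappa, V)$ be homogeneous, let \eqref{eq:hypothesis} hold with a scalar $z^0$, and let $V$ satisfy \eqref{eq:criterion}.
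	Then $Z(z^0 \e^h, V) \neq 0$ and \eqref{eq:bounds} hold for all $h \in \C$ with $|h| \leq \delta/10$.
\end{cor}

The corollary applies to $\beta V$ for all complex $|\beta| \leq 1$, and \eqref{eq:bounds} bounds the derivatives of the pressure $|\Lambda|^{-1} \log Z$ in $h$ and $\beta$ independently of $\Lambda$.
By Vitali's theorem, an infinite-volume limit of the pressure is thus analytic for $|h| < \delta/10$ and $|\beta| < 1$ whenever it exists for the real values of these parameters.

\subsection{Mayer and virial expansions}

At low activity, $\delta$ is large, and the perturbation need not be small.

\begin{theorem} \label{thm:mayer-virial}
	Suppose that $\kappa(X) = 1$ for $|X| \leq 1$ and that $Z(z, 0) \neq 0$ for $\|z\|_\infty \leq r$, where $0 < r < 1$.
	Let $V$ be any potential and put
	\[
		R := 2C, \qquad M := \|V\|_R, \qquad r_V := r \, \e^{-1 - M/c}.
	\]
	\begin{itemize}
		\item[(i)] On the polydisc $\|\rho\|_\infty < r_V^2/(32 R)$ there is a holomorphic map $z(\rho)$ with $z(0) = 0$ such that
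		\[
			Z(z(\rho), V) \neq 0, \qquad \langle n \rangle = \rho, \qquad |\log Z(z(\rho), V)| \leq (R + M R^2) |\Lambda|.
		\]
		Thus the virial expansion of the pressure into homogeneous polynomials in $\rho$ converges there, at a geometric rate depending only on $r$, $M$ and $\|\rho\|_\infty$.

		\item[(ii)] If $(\kappa, V)$ is homogeneous, then $Z(z, V) \neq 0$ for all scalar $|z| \leq r_V$, and the Mayer series $|\Lambda|^{-1} \log Z(z, V) = \sum_{k \geq 1} b_k z^k$ satisfies
		\[
			|b_k| \leq R \, k^{-1} r_V^{-k} \quad \text{for all } k \in \N.
		\]
	\end{itemize}
\end{theorem}

For $\kappa = 1$, any $r < 1$ is allowed.
For a summable multi-body reference potential, possibly with hard cores, \cite[Theorem~2.1 and Corollary~2.2]{neumann-ii} supply an explicit $r$.

\subsection{High temperatures and the Lee--Yang theorem}

If $\kappa = 1$, then $Z(z,0) = \prod_x (1 + z_x)$.
If $\kappa$ is \emph{ferromagnetic}, i.e.,
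\[
	\kappa(X) = \exp\Big( - \sum_{x \in X, \, y \notin X} J_{xy} \Big) \quad \text{with} \quad J_{xy} = J_{yx} \geq 0,
\]
then the Lee--Yang theorem \cite{lee-yang} states that $Z(z, 0) \neq 0$ whenever all $|z_x| < 1$ or all $|z_x| > 1$.
Corollary~\ref{cor:homogeneous}, with $z^0 = z$ and with $\delta = 1$ in the first case, now gives the following.

\begin{cor} \label{cor:lee-yang}
	Let $(\kappa, V)$ be homogeneous and let $z \in \C \setminus \{0\}$.
	Then $Z(z, V) \neq 0$ in each of the following cases:
	\begin{itemize}
		\item[(i)] $\kappa = 1$, $\Re z \geq 0$ and $\|V\|_{2C} \leq c$;
		\item[(ii)] $\kappa$ is ferromagnetic, $\delta := \frac12 |\log |z|| > 0$ and $V$ satisfies \eqref{eq:criterion}.
	\end{itemize}
\end{cor}

Part (i) excludes phase transitions at high temperature for all positive activities.
In part (ii), the admissible size of $V$ depends only on the magnetic field, and not on the temperature, range or dimension of the ferromagnet.

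\subsection{Comments on optimality}

The dressing cannot be omitted.
Let $\kappa = 1$, $\Lambda = \{0, \ldots, N\}$ and $V(\{0, x\}) = \varepsilon/\sqrt N$ for $x \geq 1$, with $\varepsilon > 0$ and no other interactions.
Then $\|V\|_R = \varepsilon$, but for any fixed $t \in (0,1)$,
\[
	Z(-t, V) = (1 - t)^N - t (1 - t \e^{-\varepsilon/\sqrt N})^N
\]
is negative for large $N$.
The radius of convergence of the Mayer series therefore tends to zero, while that of the virial expansion does not.

The exponential dependence on $M$ in Theorem~\ref{thm:mayer-virial}(ii) is also necessary.
Two sites with attraction $-M$ have $Z = 1 + 2z + \e^M z^2$, whose zeros have modulus $\e^{-M/2}$.
Finally, the conclusion of Theorem~\ref{thm:main} forces a bound on the very norm we use.

\begin{prop} \label{prop:necessity}
	Let $\kappa = 1$, $R \geq 2$ and $K > 0$, and let $V$ be a potential.
	Suppose that, for every $z^0 = \rho/(1-\rho)$ with $|\rho_x| = R$ for all $x$, the problem \eqref{eq:dressing} with $\varphi = 0$ and potential $\beta V$ has a solution which is holomorphic in $|\beta| < 1$ and whose susceptibility has norm at most $K R^2$.
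	Then $\|V\|_R \leq 4K R^{-2}$.
\end{prop}

These $z^0$ satisfy \eqref{eq:hypothesis} with $\delta = 1/(8R)$.
By Theorem~\ref{thm:main}, the hypothesis of the proposition thus holds with $K = 64C$ as soon as $\|V\|_{9CR} \leq c R^{-2}/64$.
The necessary and the sufficient condition differ only by absolute constants.

\subsection{Relation to existing results}

For a translation-invariant pair potential on a torus, $\|V\|_R$ is the maximum modulus of its Fourier transform.
If $v : \Z^d \to \C$ is even with $v(0) = 0$, then its Fej{\'e}r truncations $v(x) \prod_i (1 - |x_i|/N)_+$ on the tori of side $2N$ have norm at most $\|\hat v\|_\infty$.
This covers $\sin(kx)/x$ on $\Z$ and the potential of aligned dipoles on $\Z^3$, neither of which is summable.
For a multi-body example, give the $p$-element subsets of $\Lambda$ independent centred Gaussian potentials of variance $|\Lambda|^{1-p}$.
With high probability, $\|V\|_R$ is bounded in terms of $p$ and $R$, cf.\ \cite{anari-et-al}, whereas $\sum_{X \ni x} |V(X)|$ is of order $|\Lambda|^{(p-1)/2}$.

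The classical versions of Theorem~\ref{thm:mayer-virial} and Corollary~\ref{cor:lee-yang}(i), see \cite{ruelle, gallavotti-miracle-sole, jansen-kuna-tsagkarogiannis, neumann-ii}, all need absolute summability.
The closest predecessor of Corollary~\ref{cor:lee-yang}(ii) known to us is due to Ott \cite{ott}, who obtains analyticity under small finite-range perturbations of the Ising model on $\Z^d$.
The results of \cite{bencs-et-al} reach explicit thresholds, sharp for the Sherrington--Kirkpatrick model, but concern typical Gaussian couplings at zero field.
Ours are deterministic and hold at general densities.

We have made no attempt to optimise $c$ and $C$, and for summable potentials the criteria quoted above give much better radii.
Our series are grouped by total degree, and we do not claim that they converge absolutely cluster by cluster.
Nor do we address the existence of the thermodynamic limit, which for non-summable potentials can depend on how it is taken.

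\section{Preliminaries on complex states and the reference gas} \label{sec:prelims}

Until the end of the proof of Theorem~\ref{thm:main}, we fix $\kappa$, $z^0$ and $\delta$ satisfying \eqref{eq:hypothesis}.
The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants only.

\subsection{Rescaled variables}

Let $\rho^0$ be the density $\langle n \rangle$ at $(z^0, 0)$ and put
\[
	\chi := \max\{1, \delta\}, \qquad \sigma_x := \delta (n_x - \rho^0_x).
\]
From now on, the space $\cP$ of observables is viewed as the space of multi-affine polynomials in $\sigma$, and derivatives refer to $\sigma$.
We write $P \equiv Q$ if $P - Q$ is affine.
The subspace $\cQ \subset \cP$ consists of the polynomials without constant and linear terms.
On configurations,
\be \label{eq:square}
	\sigma_x^2 = q_x \sigma_x + q_x', \qquad q_x := \delta (1 - 2\rho^0_x), \quad q_x' := \delta^2 \rho^0_x (1 - \rho^0_x).
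\ee
Writing $P$ and $Q$ as affine functions of $\sigma_x$, one obtains the product rule
\be \label{eq:leibniz}
	\partial_x (PQ) = P \, \partial_x Q + Q \, \partial_x P + (q_x - 2\sigma_x) \, \partial_x P \, \partial_x Q.
\ee

A \emph{state} is a linear functional $\mu$ on $\cP$ with $\mu(1) = 1$, and $\mu(P;Q)$ denotes its covariance.
For $U \in \cP$, let $Z_U := \sum_X (z^0)^X \kappa(X) \e^{U(X)}$ and, if $Z_U \neq 0$, let $\mu_U$ be the state with these weights.
We abbreviate $Z_{h \cdot \sigma}$ and $\mu_{h \cdot \sigma}$ to $Z_h$ and $\mu_h$, and put $m(h) := \mu_h(\sigma)$.
Hypothesis \eqref{eq:hypothesis} now says that $Z_h \neq 0$ for $\|h\|_\infty \leq 1$.

The first lemma is an instance of the known passage from zero-freeness to bounded influences, cf.\ \cite{alimohammadi-et-al, chen-liu-vigoda}.

\begin{lemma} \label{lem:reference}
	We have $|q_x| \leq 8\chi$ and $|q_x'| \leq \pi^2$.
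	Moreover, $\|m(h)\|_\infty \leq 4\pi$ for $\|h\|_\infty \leq \frac12$ and $\|\nabla m(h)\| \leq 32\pi$ for $\|h\|_\infty \leq \frac38$.
\end{lemma}

\begin{proof}
	Let $\|h\|_\infty \leq \frac12$ and $\rho := \mu_h(n_x)$.
	Varying $h_x$ shows that $1 - \rho + \rho \e^t \neq 0$ for $|t| \leq \delta/2$.
	Unless $\rho \in \{0,1\}$, we can thus write $\rho/(1-\rho) = -\e^{2g}$ with $\dist(g, \pi \ii \Z) \geq \delta/4$.
	Since $|\sinh g| \geq \frac2\pi \dist(g, \pi \ii \Z)$,
	\[
		|\rho (1 - \rho)| = \tfrac14 |\sinh g|^{-2} \leq \pi^2/\delta^2.
	\]
	Hence $\rho$ lies in the union of the closed discs of radius $\pi/\delta$ around $0$ and $1$.
	This gives the bounds on $q_x$ and $q_x'$.
	By continuity, $\rho$ lies in the same connected component of that union as $\rho^0_x$, so $|m_x(h)| \leq 4\pi$.
	For $\|h\|_\infty \leq \frac38$, Cauchy's estimate in an arbitrary direction of maximum norm $1$ yields $\sum_y |\partial_y m_x(h)| \leq 32\pi$.
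	As $\nabla m$ is symmetric, the Schur test bounds its operator norm by the same number.
\end{proof}

\subsection{Controlled states}

Let $\D := \{u \in \C^\Lambda \mid \|u\|_\infty \leq 30\}$ and $\Lip(P) := \sup_\D \|\nabla P\|$.
For a state $\mu$, define
\[
	\|P\|_\mu^2 := \inf_G \Big\{ \sup_\D \|\nabla P - G\|^2 + \sum_{x \in \Lambda} \big( |\mu(G_x)|^2 + \Lip(G_x)^2 \big) \Big\},
\]
where $G = (G_x)_{x \in \Lambda}$ runs over all families of observables such that $G_x$ does not depend on $\sigma_x$.
This is a norm on $\cP/\C$ which depends continuously on $\mu$.
The choices $G = 0$ and $G = \nabla P$ give
\be \label{eq:norm-bounds}
	\|P\|_\mu \leq \Lip(P) \quad \text{and, if } \deg P \leq 2, \quad \|P\|_\mu^2 \leq \|\mu(\nabla P)\|^2 + \|\nabla^2 P\|_\HS^2.
\ee
We say that $\mu$ is \emph{$(A, K)$-controlled} if, for all $P, Q \in \cP$,
\[
	|\mu(P)| \leq A \sup_\D |P| \quad \text{and} \quad |\mu(P;Q)| \leq K \|P\|_\mu \|Q\|_\mu.
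\]
By duality, the first bound extends to vector- and matrix-valued observables with any norm.
Since $\cP$ has finite dimension, all states sufficiently close to a compact set of $(A,K)$-controlled states are $(A',K')$-controlled, for any given $A' > A$ and $K' > K$.

\subsection{A positive representation of the reference gas}

\begin{lemma} \label{lem:base}
	There is an absolute constant $K_0 \geq 1$ such that $\mu_h$ is $(1, K_0)$-controlled whenever $\|h\|_\infty \leq \frac14$.
\end{lemma}

\begin{proof}
	Let $w$ have independent coordinates, uniformly distributed on the circle of radius $\frac1{16}$.
	For $\|h\|_\infty \leq \frac5{16}$, put
	\[
		\eta_x(h, w) := \frac{1}{w_x} + \int_0^1 m_x(h + tw) \, \dd t.
	\]
	Then $\eta(h,w) \in \D$ by Lemma~\ref{lem:reference}.
	We claim that
	\be \label{eq:representation}
		\mu_h(PQ) = \E\big[ P(\eta(h,w)) \, \mu_{h+w}(Q) \big] \quad \text{for all } P, Q \in \cP.
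	\ee
	It suffices to consider $P = \sigma^X$.
	By Cauchy's formula, the right-hand side is
	\[
		\sum_{Y \subset X} \partial_w^Y \Big[ \mu_{h+w}(Q) \prod_{x \in X \setminus Y} \int_0^1 m_x(h + tw) \, \dd t \Big]_{w = 0}.
	\]
	Distribute the derivatives, letting $Y_0$ act on the first factor and $Y_x$ on the factor labelled $x$.
	The latter then equals $|B|^{-1} \partial_h^B \log Z_h$ with $B = Y_x \cup \{x\}$.
	Every partition of $X \setminus Y_0$ into blocks $B$ arises $\prod_B |B|$ times, once for each choice of the labels $x \in B$.
	Summing over the partitions gives $Z_h^{-1} \partial_h^{X \setminus Y_0} Z_h$.
	Summing over $Y_0$ then gives $Z_h^{-1} \partial_h^X (Z_h \mu_h(Q)) = \mu_h(\sigma^X Q)$, which proves \eqref{eq:representation}.

	Now let $\|h\|_\infty \leq \frac14$, let $w'$ be an independent copy of $w$, and put $\eta := \eta(h, w)$ and $\eta' := \eta(h + w, w')$.
	By \eqref{eq:representation},
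	\[
		\mu_h(P) = \E P(\eta) = \E P(\eta') \quad \text{and} \quad \mu_h(PQ) = \E[P(\eta) Q(\eta')].
	\]
	In particular, $|\mu_h(P)| \leq \sup_\D |P|$.
	By Lemma~\ref{lem:reference}, the differentials of $\eta$ and $\eta'$ with respect to the angles of $(w, w')$ have operator norm $O(1)$.
	The Poincar{\'e} inequality on a product of circles therefore gives
	\[
		\E |P(\eta) - \mu_h(P)|^2 \lesssim \E \|\nabla P(\eta)\|^2.
	\]
	Applied to $G_x$, this shows that $\E |G_x(\eta)|^2 \lesssim |\mu_h(G_x)|^2 + \Lip(G_x)^2$.
	Consequently $\E \|\nabla P(\eta)\|^2 \lesssim \|P\|_{\mu_h}^2$.
	The same holds for $\eta'$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

We call a state \emph{strongly controlled} if it is $(1, 4K_0)$-controlled and \emph{weakly controlled} if it is $(2, 8K_0)$-controlled.

\section{The mean field and a complex localisation process} \label{sec:martingale}

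\subsection{The mean field as a coordinate}

For $U \in \cP$ with $Z_U \neq 0$ and $\mu = \mu_U$, put
\[
	\Phi(U) := \mu(\nabla U), \qquad T := \big( \mu(\partial_x U ; \sigma_y) \big)_{x,y \in \Lambda}, \qquad \xi := \sigma - \mu(\sigma).
\]
The derivative of $\Phi$ in the direction $S \in \cP$ is
\be \label{eq:Phi-derivative}
	\Phi'(U)[S] = \mu(\nabla S) + \mu(\nabla U ; S), \quad \text{so that} \quad \Phi'(U)[b \cdot \xi] = (1 + T) b.
\ee
Write $[U]_R := \sup_{\|u\|_\infty \leq R} \|\nabla^2 U(u)\|$.
Since $\Lip(w \cdot \nabla U) \leq [U]_{30} \|w\|$, a weakly controlled $\mu$ satisfies
\be \label{eq:T-bound}
	\|\mu(\nabla U ; S)\| \leq 8K_0 [U]_{30} \|S\|_\mu \quad \text{and} \quad \|T\| \leq 8K_0 [U]_{30}.
\ee

A point $(\varphi, H) \in \C^\Lambda \times \cQ$ is \emph{regular} if there is a continuous path $(h_\gamma)_{0 \leq \gamma \leq 1}$ in $\C^\Lambda$ such that each $U_\gamma := h_\gamma \cdot \sigma + \gamma H$ satisfies
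\[
	Z_{U_\gamma} \neq 0, \qquad \det(1 + T) \neq 0, \qquad \Phi(U_\gamma) = \varphi.
\]
Necessarily $h_0 = \varphi$.
By the implicit function theorem, the path is unique, the set of regular points is open, and $U(\varphi, H) := U_1$ is holomorphic on it.
As $(\varphi, H)$ is recovered holomorphically from $U(\varphi, H)$, this map is a biholomorphism onto an open subset $\mathcal U$ of $\cP/\C$.
We call a regular point weakly or strongly controlled if the state of $U(\varphi, H)$ is.

\subsection{Martingales of states}

Let $U \in \mathcal U$ and $L := (1+T)^{-1}$.
A \emph{move} at $U$ consists of numbers $\tau_y \in \C \setminus \{0\}$, $y \in \Lambda$, and finitely many pairs $(b_j, A_j) \in \C^\Lambda \times \cP$ with $\mu(A_j) = 0$.
With $e_y$ denoting the unit vectors, we associate to it
\[
	\ell_y := (L e_y) \cdot \xi, \quad d_j := L \, \mu(\nabla U ; A_j), \quad \hat A_j := A_j - d_j \cdot \xi, \quad g_{jy} := \frac{(L^{-1} b_j)_y}{\tau_y}.
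\]
Let $B_y$ and $B_y'$, $y \in \Lambda$, be independent standard real Brownian motions, and let the move vary in an adapted, locally bounded way.
We consider the equation
\be \label{eq:sde}
	\dd U = \dd S - D \, \dd t, \qquad \dd S := \sum_y \tau_y \ell_y \, \dd B_y + \sum_j \hat A_j \, \dd N_j,
\ee
where
\[
	\dd N_j := \sum_y g_{jy} (\dd B_y + \ii \, \dd B_y'), \qquad D := \frac12 \sum_y \tau_y^2 \ell_y^2 + \sum_j (b_j \cdot \xi) \hat A_j.
\]
Note that $\dd N_j \, \dd N_k = 0$ and $\dd N_j \, \dd B_y = g_{jy} \, \dd t$.
Since $\xi_y^2 \equiv 0$ by \eqref{eq:square}, we have
\be \label{eq:D}
	D \equiv \sum_j (b_j \cdot \xi) A_j + \sigma \cdot Y \sigma, \qquad Y := \frac12 \big( L \diag(\tau^2) L^\top - \diag(\tau^2) \big) - \sum_j b_j d_j^\top.
\ee

\begin{lemma} \label{lem:ito}
	Along a solution of \eqref{eq:sde} in $\mathcal U$, we have $\dd \mu(P) = \mu(P ; \dd S)$ for every fixed $P \in \cP$, and
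	\[
		\dd \Phi_x = \tau_x \, \dd B_x + \sum_j \mu(\partial_x A_j) \, \dd N_j + \Delta_x \, \dd t
	\]
	with
	\[
		\Delta_x := - \mu\Big( (q_x - 2\sigma_x) \Big( \frac12 \sum_y \tau_y^2 L_{xy}^2 + \partial_x \sum_j b_{jx} \hat A_j \Big) \Big).
	\]
\end{lemma}

\begin{proof}
	We have $\sum_y \tau_y g_{jy} \ell_y = b_j \cdot \xi$, and hence $\frac12 (\dd S)^2 = D \, \dd t$.
	By It{\^o}'s formula, $\dd \e^U = \e^U \dd S$ for every configuration.
	Since $\mu(\dd S) = 0$, the partition function is constant, and the first claim follows.
	Next,
	\[
		\dd \Phi_x = \mu(\partial_x \dd S) + \mu(\partial_x U ; \dd S) - \tfrac12 \mu\big( \partial_x (\dd S)^2 \big) + \mu(\dd S \, \partial_x \dd S).
	\]
	The first two terms give the stated martingale part, because \eqref{eq:Phi-derivative} yields $\Phi'(U)[\ell_y] = e_y$ and $\Phi'(U)[\hat A_j] = \mu(\nabla A_j)$.
	By \eqref{eq:leibniz}, the last two add up to $-\frac12 \mu((q_x - 2\sigma_x) (\partial_x \dd S)^2) = \Delta_x \, \dd t$.
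\end{proof}

The cancellation in the last step is the reason for using $\Phi$ as a coordinate.
The linear part of $U$ may acquire a large drift, but $\Phi$ does not.

\subsection{Estimates for small moves}

For a finite family $(A_j)$ in a normed space, let $\|(A_j)\|_\fr$ be the supremum of the norm of $\sum_j w_j A_j$ over $\|w\| \leq 1$.
We use the Euclidean norm for vectors and $\|\cdot\|_\mu$ for observables.

\begin{lemma} \label{lem:small-move}
	Let $0 < \epsilon \leq \theta^4/\chi$.
	Suppose that $\mu_U$ is weakly controlled and that
	\be \label{eq:small-move}
		[U]_{30} \lesssim \epsilon, \qquad |\tau_y| \asymp \frac{\theta}{\sqrt\chi}, \qquad \|(b_j)\|_\fr \lesssim \frac{\theta^2}{\chi}, \qquad \|(A_j)\|_\fr \lesssim \theta^2.
	\ee
	If $\theta$ is below a suitable absolute constant, then
	\[
		\|g\| \lesssim \theta, \qquad \|Y\| \lesssim \theta^2 \epsilon, \qquad \|\Delta\|_\infty \lesssim \theta^2, \qquad |\dd \mu(P)|^2 \lesssim \theta^2 \|P\|_\mu^2 \, \dd t.
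	\]
\end{lemma}

\begin{proof}
	By \eqref{eq:T-bound}, we have $\|T\| + \|L - 1\| \lesssim \epsilon$ and $\|(d_j)\|_\fr \lesssim \theta^2 \epsilon$.
	This gives the bounds on $g$ and $Y$, and also $\|(\hat A_j)\|_\fr \lesssim \theta^2$ and $\|(\ell_y)\|_\fr \lesssim 1$.
	By duality, the vectors $(\mu(P;\hat A_j))_j$ and $(\mu(P;\ell_y))_y$ thus have norm $O(\|P\|_\mu)$, which gives the bound on $\dd \mu(P)$.

	For $\Delta$, we use that every $P \in \cP$ satisfies
	\be \label{eq:local}
		|\mu((q_x - 2\sigma_x) \partial_x P)| \lesssim \chi \|P\|_\mu.
	\ee
	To see this, write $\partial_x P = G_x + F$ with $G$ as in the definition of the norm.
	As $F$ does not depend on $\sigma_x$, the polynomial $(q_x - 2\sigma_x) F$ is multi-affine, and its expectation is $O(\chi \sup_\D |F|)$.
	The remaining term equals $\mu(q_x - 2\sigma_x) \mu(G_x) - 2\mu(\sigma_x ; G_x)$, which is $O(\chi |\mu(G_x)| + \Lip(G_x))$.
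	Now apply \eqref{eq:local} to $P = \sum_j b_{jx} \hat A_j$, whose norm is $O(\theta^4/\chi)$.
	The other term in $\Delta_x$ is $O(\chi \max_y |\tau_y|^2) = O(\theta^2)$.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

We choose the moves so that the interaction is driven to zero in a sequence of cycles, each consisting of two stages.
The first stage trades most of the multi-body interaction for a pair interaction, and the second one damps the pair interaction.
In both, each site carries a few parameters confined to a ball, and these are driven only by the $N_j$, in complex tangential directions.
The mean field, apart from a small shift, moves along circles.
All constraints are therefore processes of finite variation, and they can be enforced on every sample path.

\subsection{Proof of Theorem~\ref{thm:main} - admissible positions}

Let $\theta_0 > 0$ be a sufficiently small absolute constant.
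The implicit constants below do not depend on it.
Let $0 < \epsilon_0 \leq \theta_0^4/\chi$.
In cycle $k \in \N_0$, we write
\[
	\theta := 2^{-k} \theta_0, \qquad \epsilon := 16^{-k} \epsilon_0 \leq \theta^4/\chi, \qquad R_\theta := \chi/\theta^2.
\]
The absolute constants $t_1$, $t_2$ and $c_2$ are defined by
\[
	t_1 := \log 8, \qquad 140 \, \e^{-t_2} = 2^{-8}, \qquad 140^2 c_2 \, \e^{2t_2} = 2^{-8}.
\]
Each stage has its own clock $t$ and some data which remain frozen throughout the stage.
The moving parameters are $\varphi \in \C^\Lambda$, a matrix $W$ and vectors $\zeta_x$, $x \in \Lambda$.

\emph{Stage I} lasts for $0 \leq t \leq t_1$.
Its frozen datum is $H_1 \in \cP$ with $[H_1]_{R_\theta} \leq \epsilon$.
For $\zeta_x = (\zeta_{x0}, \zeta_{x1}) \in \C^2$, put
\[
	(\lambda_x, a_x) := (\alpha_0 \zeta_{x0}, \alpha_1 \zeta_{x1}), \qquad \alpha_0 := \e^{-t}, \quad \alpha_1 := \e^{2t} R_\theta/128 \leq R_\theta/2,
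\]
and $s := 0$.
Define $H \in \cQ$ by
\be \label{eq:stage-one}
	H \equiv H_1(a + \lambda \sigma) + \sigma \cdot W \sigma.
\ee
The position is \emph{admissible} if
\[
	\max_x \|\zeta_x\| \leq 1, \qquad \|W\| \leq 33 \epsilon t, \qquad \|\varphi - s\|_\infty \leq \tfrac14 - \theta + \theta^{3/2} t.
\]

\emph{Stage II} lasts for $0 \leq t \leq t_2$.
Its frozen data are $H_2 \in \cP$ with $[H_2]_{4R_\theta} \leq \epsilon/64$ and a matrix $J$ with zero diagonal and $\|J\| \leq 140 \epsilon$.
For $\zeta_x \in \C^3$, put
\[
	(\lambda_x, s_x, \nu_x) := (\alpha_0 \zeta_{x0}, \alpha_1 \zeta_{x1}, \alpha_2 \zeta_{x2}), \quad \alpha_0 := \e^{-t}, \quad \alpha_1 := \e^{2t} \theta^2, \quad \alpha_2 := c_2 \e^{2t}/\epsilon.
\]
Define $H \in \cQ$ by
\be \label{eq:stage-two}
	H \equiv H_2 + \sum_x \big( \lambda_x \sigma_x (J\sigma)_x + \nu_x (J\sigma)_x^2 \big) + \sigma \cdot W \sigma.
\ee
The position is \emph{admissible} if
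\[
	\max_x \|\zeta_x\| \leq 1, \qquad \|W\| \leq \theta \epsilon t, \qquad \|\varphi - s\|_\infty \leq \tfrac14 - \theta + \theta^{3/2} (t_1 + t).
\]

The Hessian of the observable $\sigma \cdot W\sigma$ is $W + W^\top$ with its diagonal removed, and so has norm at most $4\|W\|$.
For small $\theta_0$, every admissible position therefore satisfies
\be \label{eq:admissible}
	\|\varphi\|_\infty \leq \tfrac14 - \tfrac\theta2 \quad \text{and} \quad [H]_{30} \lesssim \epsilon.
\ee

The stages fit together without changing $(\varphi, H)$.
Each new stage starts with $W = 0$ and with every $\zeta_x$ equal to the first unit vector.
At the end of Stage I, we have $|a_x| \leq R_\theta/2$, $|\lambda_x| \leq \frac18$ and $\|W\| \leq 70\epsilon$.
We may thus take $H_2 := H_1(a + \lambda\sigma)$ and let $J$ be the off-diagonal part of $W$.
At the end of Stage II,
\[
	[H]_{4R_\theta} \leq \frac{\epsilon}{64} + 4 \big( 2^{-8} + 2^{-8} + \theta t_2 \big) \epsilon \leq \frac{\epsilon}{16}.
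\]
In view of \eqref{eq:admissible}, the next cycle can then start with $H_1 := H$.

Let $\cA(0) := \{(\varphi, 0) \mid \|\varphi\|_\infty \leq \frac14\}$, and let $\cA(\epsilon_0)$ consist of $\cA(0)$ and the points $(\varphi, H)$ of all admissible positions, with arbitrary cycle, stage, time and frozen data.
By \eqref{eq:admissible}, this set is compact.
Scaling the frozen data and $W$, and recalling that $\alpha_2$ is proportional to $1/\epsilon$, we find that
\be \label{eq:scaling}
	\cA(\gamma \epsilon_0) = \{(\varphi, \gamma H) \mid (\varphi, H) \in \cA(\epsilon_0)\} \quad \text{for } 0 \leq \gamma \leq 1.
\ee

\subsection{Proof of Theorem~\ref{thm:main} - construction of the process}

\begin{prop} \label{prop:process}
	Suppose that all points of $\cA(\epsilon_0)$ are regular and weakly controlled.
	Then, from every admissible position, there is a random process of admissible positions running through all later stages such that $U(\varphi, H)$ solves \eqref{eq:sde}, up to an additive constant, with moves satisfying \eqref{eq:small-move}.
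\end{prop}

\begin{proof}
	It suffices to treat the remainder of a single stage, starting at a time $t_0$.
	The unknowns are $\zeta$, $W$ and $h$.
	They determine $U := h \cdot \sigma + H$ and $\varphi := \Phi(U)$, and initially $U$ is the element of $\mathcal U$ belonging to the given position.
	The equation for $h$ is the linear part of \eqref{eq:sde}.
	We have to specify the move and equations for $\zeta$ and $W$ in such a way that the part of \eqref{eq:sde} in $\cQ$ holds identically.
	By \eqref{eq:D}, this means
	\be \label{eq:consistency}
		\dd H \equiv \sum_j A_j \, \dd N_j - \Big( \sum_j (b_j \cdot \xi) A_j + \sigma \cdot Y \sigma \Big) \dd t.
	\ee
	Every index $j$ will belong to one site, and the equations will have the form
	\[
		\dd \zeta_x = \sum_{j \text{ at } x} v_j \, \dd N_j + f_x \, \dd t \quad \text{with} \quad \bar\zeta_x \cdot v_j = 0, \qquad \dd W = \dot W \dd t.
	\]
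	Since $H$ is holomorphic in $\zeta$ and $\dd N_j \, \dd N_k = 0$, It{\^o}'s formula for $H$ has no second-order terms.
	We denote drifts by dots and write $\zeta_0, \zeta_1, \zeta_2$ for the components of $\zeta_x$.

	\emph{Step 1: the numbers $\tau_x$.}
	At time $t_0$, write $\varphi_x - s_x = o_x + p_x$, where $|p_x| = \frac1{16}$ and $p_x$ points in the direction of $\varphi_x - s_x$, or in any direction if this vanishes.
	Then $|o_x| + |p_x| \leq \max\{|\varphi_x - s_x|, \frac18\}$.
	Keeping $o_x$ fixed, define at later times
	\[
		p_x := \varphi_x - s_x - o_x \quad \text{and} \quad \tau_x := \ii \, \theta \chi^{-1/2} p_x.
	\]

	\emph{Step 2: the move in Stage I.}
	There is one index per site, with $v_x := (-\bar\zeta_1, \bar\zeta_0)$.
	Let $\phi_x := (\partial_x H_1)(a + \lambda\sigma)$, which does not depend on $\sigma_x$.
	The derivatives of \eqref{eq:stage-one} with respect to $a_x$ and $\lambda_x$ are $\phi_x$ and $\sigma_x \phi_x$.
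	Its derivative in the direction $v_x$ is therefore
	\[
		P_x := \pi_x \phi_x \quad \text{with} \quad \pi_x := \alpha_1 \bar\zeta_0 - \alpha_0 \bar\zeta_1 \sigma_x.
	\]
	We choose
	\[
		A_x := P_x - \mu(P_x) - \mu(\nabla P_x) \cdot \xi, \qquad b_x := \omega_x e_x, \qquad \omega_x := 8 \alpha_0 \zeta_0^2/\alpha_1.
	\]
	Then $\mu(\nabla A_x) = 0$.
	The matrix $F := \diag(\pi) \, (\nabla^2 H_1)(a + \lambda\sigma) \diag(\lambda)$ has multi-affine entries, and
	\[
		\partial_y P_x = F_{xy} - \mathbf 1_{\{x = y\}} \, \alpha_0 \bar\zeta_1 \phi_x.
	\]
	Using \eqref{eq:square} and $\xi_x^2 \equiv 0$, we obtain
	\[
		(b_x \cdot \xi) A_x \equiv \omega_x (c_x' \sigma_x + c_x'') \phi_x - \omega_x \sigma_x (\mu(F) \sigma)_x,
	\]
	where $c_x' := \alpha_1 \bar\zeta_0 - \alpha_0 \bar\zeta_1 (q_x - \mu(\sigma_x))$ and $c_x'' := -\alpha_1 \bar\zeta_0 \mu(\sigma_x) - \alpha_0 \bar\zeta_1 q_x'$.
	Thus \eqref{eq:consistency} holds with
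	\[
		\dot\lambda_x := -\omega_x c_x', \qquad \dot a_x := -\omega_x c_x'', \qquad \dot W := \diag(\omega) \mu(F) - Y.
	\]

	Suppose now that the position is admissible and $U \in \mathcal U$, so that $\mu$ is weakly controlled.
	Since $\alpha_1 \asymp \chi/\theta^2$, we have $\|(b_x)\|_\fr \lesssim \theta^2/\chi$.
	On $\D$, we have $|\pi_x| \leq 2\alpha_1$ and $\|a + \lambda u\|_\infty \leq R_\theta$.
	Hence $\Lip(\phi_x) \leq \epsilon$, $\sup_\D \|F\| \leq 2\alpha_1 \epsilon$ and $\|\mu(F)\| \leq 4\alpha_1 \epsilon$.
	The gradient of $\sum_x w_x A_x$ is
	\[
		(F - \mu(F))^\top w + G \quad \text{with} \quad G_x := - w_x \alpha_0 \bar\zeta_1 (\phi_x - \mu(\phi_x)),
	\]
	so $\|(A_x)\|_\fr \lesssim \alpha_1 \epsilon \lesssim \theta^2$.
	As long as $\frac1{32} \leq |p_x| \leq \frac18$, the move therefore satisfies \eqref{eq:small-move}, and
	\be \label{eq:drift-one}
		\|\dot W\| \leq 32\epsilon + O(\theta^2 \epsilon) < 33\epsilon, \qquad f_x = \big( \zeta_0 - 8 |\zeta_0|^2 \zeta_0, \, -2\zeta_1 \big) + O(\theta^2).
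	\ee
	Here the terms $\zeta_0$ and $-2\zeta_1$ come from the time dependence of $\alpha_0$ and $\alpha_1$.

	\emph{Step 3: the move in Stage II.}
	There are two indices per site, with $v_{x1} := (-\bar\zeta_1, \bar\zeta_0, 0)$ and $v_{x2} := (-\bar\zeta_2, 0, \bar\zeta_0)$.
	Put $\psi := J\xi$ and $\Pi_x := \psi_x^2 - \sum_y J_{xy}^2 \xi_y^2$.
	Both $\xi_x \psi_x$ and $\Pi_x$ are multi-affine quadratic forms in $\xi$, so their gradients have expectation zero.
	With constants chosen to make the expectations vanish, let
	\[
		A_{x1} := \alpha_1 \bar\zeta_0 \xi_x - \alpha_0 \bar\zeta_1 \xi_x \psi_x + \mathrm{const}, \qquad
		A_{x2} := \alpha_2 \bar\zeta_0 \Pi_x - \alpha_0 \bar\zeta_2 \xi_x \psi_x + \mathrm{const}.
	\]
	Up to affine terms, $A_j$ is the derivative of \eqref{eq:stage-two} in the direction $v_j$.
	Moreover, $\mu(\nabla A_j)$ is the derivative of $s$ in that direction.
	Let
	\[
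		b_{x1} := \omega_x \alpha_2 \bar\zeta_0 J^\top e_x, \qquad b_{x2} := \omega_x \alpha_0 \bar\zeta_1 e_x, \qquad \omega_x := \frac{8 \alpha_0 \zeta_0^3}{\alpha_1 \alpha_2}.
	\]
	In $(b_{x1} \cdot \xi) A_{x1} + (b_{x2} \cdot \xi) A_{x2}$, the two cubic terms $\xi_x \psi_x^2$ cancel.
	By \eqref{eq:square}, $\xi_y^2 - \tilde q_y \xi_y$ is constant for $\tilde q_y := q_y - 2\mu(\sigma_y)$.
	Up to affine terms, that sum is therefore
	\[
		\omega_x \big( \alpha_1 \alpha_2 \bar\zeta_0^2 - \alpha_0^2 \bar\zeta_1 \bar\zeta_2 \tilde q_x \big) \sigma_x (J\sigma)_x - \sigma_x (F\sigma)_x,
	\]
	where now $F_{xy} := \omega_x \alpha_0 \alpha_2 \bar\zeta_0 \bar\zeta_1 J_{xy}^2 \tilde q_y$.
	Thus \eqref{eq:consistency} holds with
	\[
		\dot\lambda_x := -\omega_x \big( \alpha_1 \alpha_2 \bar\zeta_0^2 - \alpha_0^2 \bar\zeta_1 \bar\zeta_2 \tilde q_x \big), \qquad \dot s_x := \dot\nu_x := 0, \qquad \dot W := F - Y.
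	\]

	Suppose again that the position is admissible and $U \in \mathcal U$.
	Since $\alpha_1 \asymp \theta^2$ and $\alpha_2 \asymp 1/\epsilon$, we have $\|(b_j)\|_\fr \lesssim \epsilon/\theta^2 \leq \theta^2/\chi$.
	From \eqref{eq:norm-bounds} and
	\[
		\|\diag(w) J\|_\HS \leq \|J\| \|w\|, \qquad \|J^\top \diag(w) J\|_\HS \leq \|J\|^2 \|w\|,
	\]
	we get $\|(A_j)\|_\fr \lesssim \alpha_1 + \epsilon + \alpha_2 \epsilon^2 \lesssim \theta^2$.
	The row and column sums of $(|J_{xy}|^2)$ are at most $\|J\|^2$, so $\|F\| \lesssim \chi \epsilon^2/\theta^2 \leq \theta^2 \epsilon$ by the Schur test.
	As long as $\frac1{32} \leq |p_x| \leq \frac18$, the move therefore satisfies \eqref{eq:small-move}, and
	\be \label{eq:drift-two}
		\|\dot W\| = O(\theta^2 \epsilon) < \theta\epsilon, \qquad f_x = \big( \zeta_0 - 8 |\zeta_0|^4 \zeta_0, \, -2\zeta_1, \, -2\zeta_2 \big) + O(\theta^2).
	\ee

	\emph{Step 4: confinement.}
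	In either stage, the coefficients of our equations are smooth on the open set where $U \in \mathcal U$ and all $p_x \neq 0$.
	A solution thus exists until it leaves every compact subset of this set.
	We show that it always satisfies the admissibility bounds on $\zeta$ and $W$ as well as
	\be \label{eq:arm}
		\big| |p_x| - \tfrac1{16} \big| \leq \theta^{3/2} (t - t_0).
	\ee
	By Step 1, \eqref{eq:arm} implies the admissibility bound on $\varphi - s$, and it implies $\frac1{32} \leq |p_x| \leq \frac18$.
	These constraints define a compact subset of the open set, because $U(\varphi, H)$ is continuous on $\cA(\epsilon_0)$.

	As $\bar\zeta_x \cdot v_j = 0$, the process $\|\zeta_x\|^2$ has no martingale part.
	By Lemma~\ref{lem:ito} and the values of $\mu(\nabla A_j)$ found above, $\dd p_x = \tau_x \, \dd B_x + \Delta_x \, \dd t$.
	As $\Re(\bar p_x \tau_x) = 0$, the process $|p_x|^2$ has no martingale part either.
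	Hence $\|\zeta_x\|^2$, $|p_x|$ and $W$ are continuously differentiable in $t$.

	Consider a time up to which all constraints hold.
	By Lemma~\ref{lem:small-move}, the derivative of $|p_x|^2$ is $|\tau_x|^2 + 2\Re(\bar p_x \Delta_x) = O(\theta^2)$, so that of $|p_x|$ has modulus strictly less than $\theta^{3/2}$.
	By \eqref{eq:drift-one} and \eqref{eq:drift-two}, $\|\dot W\|$ is strictly less than the rate at which the bound on $\|W\|$ grows.
	If $\|\zeta_x\| = 1$, then the same equations and $\|g\| \lesssim \theta$ give
	\[
		\frac12 \frac{\dd}{\dd t} \|\zeta_x\|^2 \leq |\zeta_0|^2 - 8 |\zeta_0|^6 - 2 (1 - |\zeta_0|^2) + O(\theta^2) \leq -1 + O(\theta^2) < 0,
	\]
	because $3y - 8y^3 \leq 1$ for $y \geq 0$.
	All constraints thus persist a little longer, and so they hold until the end of the stage.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} - improving the control}

\begin{prop} \label{prop:improve}
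	If all points of $\cA(\epsilon_0)$ are regular and weakly controlled, then they are strongly controlled.
\end{prop}

\begin{proof}
	Lemma~\ref{lem:base} covers $\cA(0)$.
	For any other point, start the process of Proposition~\ref{prop:process} from a corresponding position.
	Let $\mu_t$ be the state after total time $t$, and write $\mu$ for the initial state.
	By Lemma~\ref{lem:ito} and weak control, $\mu_t(P)$ is a bounded martingale for every $P$.
	By \eqref{eq:admissible}, the process approaches $\cA(0)$ uniformly over all sample paths.
	By Lemma~\ref{lem:base}, $\mu_t$ is therefore $(1 + o(1), K_0 + o(1))$-controlled as $t \to \infty$, with deterministic errors.
	Letting $t \to \infty$ in $\mu(P) = \E \mu_t(P)$ gives $|\mu(P)| \leq \sup_\D |P|$.

	Each cycle has length $t_1 + t_2$, and $\theta$ halves from one cycle to the next.
	For small $\theta_0$, Lemma~\ref{lem:small-move} thus provides a deterministic function $\iota \geq 0$ with $\int_0^\infty \iota \leq 1$ and
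	\be \label{eq:variance}
		\E |\mu_t(P) - \mu(P)|^2 \leq \int_0^t \iota(t') \, \E \|P\|_{\mu_{t'}}^2 \, \dd t'.
	\ee
	Together with \eqref{eq:norm-bounds}, this yields $\E |\mu_t(G_x)|^2 \leq |\mu(G_x)|^2 + \Lip(G_x)^2$ for every observable $G_x$.
	By the definition of the norm, it follows that
	\[
		\E \|P\|_{\mu_t}^2 \leq 2 \|P\|_\mu^2.
	\]
	The right-hand side of \eqref{eq:variance} is then at most $2\|P\|_\mu^2$.
	Finally,
	\[
		\mu(P;Q) = \E \mu_t(P;Q) + \E \big[ (\mu_t(P) - \mu(P)) (\mu_t(Q) - \mu(Q)) \big].
	\]
	Applying the Cauchy--Schwarz inequality and letting $t \to \infty$, we obtain
	\[
		|\mu(P;Q)| \leq (2K_0 + 2) \|P\|_\mu \|Q\|_\mu \leq 4K_0 \|P\|_\mu \|Q\|_\mu. \qedhere
	\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} - conclusion}

Take $\epsilon_0 := \theta_0^4/\chi$.
Let $I$ be the set of $\gamma \in [0,1]$ such that, for all $\gamma' \leq \gamma$, every point of $\cA(\gamma' \epsilon_0)$ is regular and strongly controlled.
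By Lemma~\ref{lem:base}, $0 \in I$.

The interval $I$ is open in $[0,1]$.
Indeed, if $\gamma \in I$, then \eqref{eq:scaling} and compactness show that the points of $\cA(\gamma' \epsilon_0)$ are regular and weakly controlled for $\gamma'$ close to $\gamma$.
Proposition~\ref{prop:improve} then applies to $\gamma' \epsilon_0$.

It is also closed.
Suppose that $[0, \gamma) \subset I$ and let $(\varphi, H) \in \cA(\epsilon_0)$.
For $\gamma' < \gamma$, write $U(\varphi, \gamma' H) = h \cdot \sigma + \gamma' H$.
By \eqref{eq:T-bound} and \eqref{eq:admissible}, we have $\|T\| \leq \frac12$ along this path, and \eqref{eq:Phi-derivative} gives
\[
	\frac{\dd h}{\dd \gamma'} = -(1+T)^{-1} \big( \mu(\nabla H) + \gamma' \mu(\nabla H ; H) \big), \qquad
	\frac{\dd \log Z_U}{\dd \gamma'} = \mu\Big( \frac{\dd h}{\dd \gamma'} \cdot \sigma + H \Big).
\]
Both derivatives are bounded by strong control, and it does not matter here that the bounds depend on $\Lambda$.
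The path therefore extends to $\gamma$ with $Z_U \neq 0$ and $\|T\| \leq \frac12$.
Hence $(\varphi, \gamma H)$ is regular, and it is strongly controlled by continuity.

We conclude that $I = [0,1]$.
Looking at the initial positions of cycle $0$, we see that $(\varphi, H)$ is regular and strongly controlled whenever
\[
	\|\varphi\|_\infty \leq \tfrac15 \quad \text{and} \quad [H]_{\chi/\theta_0^2} \leq \theta_0^4/\chi.
\]

It remains to undo the rescaling.
Put $C := \max\{4K_0, \pi + \theta_0^{-2}\}$ and $c := \min\{\theta_0^4, \frac1{40C}\}$.
The proof of Lemma~\ref{lem:reference} shows that $|\rho^0_x| \leq 1 + \pi/\delta$.
The polydisc $\|\sigma\|_\infty \leq \chi/\theta_0^2$, which contains $\D$, is thus contained in the polydisc $\|n\|_\infty \leq R$.
Let $(\varphi, V)$ satisfy \eqref{eq:criterion} and let $H \in \cQ$ be given by $H \equiv -H_V$.
Then $[H]_{\chi/\theta_0^2} \leq \delta^{-2} \|V\|_R \leq \theta_0^4/\chi$, so we may define $h(\varphi, V)$ by
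\[
	U(\varphi/\delta, H) = h(\varphi, V) \cdot n - H_V(n) + \mathrm{const}.
\]
Since $\nabla_n = \delta \nabla_\sigma$, the identity $\Phi(U) = \varphi/\delta$ is the equation in \eqref{eq:dressing}.
Strong control and \eqref{eq:norm-bounds} give \eqref{eq:bounds}.
\hfill $\square$

\subsection{Proof of Corollary~\ref{cor:homogeneous}}

As $\nabla H_V(0) = 0$, we have
\be \label{eq:gradient}
	\|\nabla H_V(u)\| \leq \|V\|_R \, R \, |\Lambda|^{1/2} \quad \text{for } \|u\|_\infty \leq R.
\ee
Let $\varphi$ be scalar with $|\varphi| \leq \delta/5$.
By uniqueness, $h(\varphi, V)$ is invariant under the group and hence scalar.
From \eqref{eq:dressing}, \eqref{eq:bounds} and \eqref{eq:gradient}, we get
\[
	|h(\varphi, V) - \varphi| = \Big| \Big\langle |\Lambda|^{-1} \sum_x \partial_x H_V \Big\rangle \Big| \leq R \|V\|_R \leq 2cC\delta \leq \delta/20.
\]
By Rouch{\'e}'s theorem, $h(\cdot, V)$ takes every value of modulus at most $\delta/10$.
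\hfill $\square$

\subsection{Proof of Theorem~\ref{thm:mayer-virial}}

Put $\delta := 1 + M/c$.
Every $z^0$ with $0 < |z^0_x| \leq r_V$ for all $x$ satisfies \eqref{eq:hypothesis}.
Since $C(1 + \delta^{-1}) \leq 2C$, the potential $V$ satisfies \eqref{eq:criterion}, and \eqref{eq:bounds} holds a fortiori with $R = 2C$.
In the homogeneous case, Corollary~\ref{cor:homogeneous} thus shows that $Z(z,V) \neq 0$ for $|z| \leq r_V$ and that the density $\sum_k k b_k z^k$ is bounded by $R$ there.
Cauchy's estimate gives (ii).

For (i), Theorem~\ref{thm:main} defines $z = \tilde z \e^{\langle \nabla H_V \rangle}$ and all expectations as holomorphic functions of $\tilde z$ on the set where $0 < |\tilde z_x| < r_V$ for all $x$.
They are bounded by \eqref{eq:bounds}, and so they extend to the full polydisc by Riemann's extension theorem.
As $1/Z = \langle \prod_x (1 - n_x) \rangle$ is bounded, $Z$ has no zeros there.

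We have $z = \tilde z + O(\|\tilde z\|^2)$ and $\langle n \rangle = z + O(\|z\|^2)$ near the origin, for fixed $\Lambda$.
Hence $E(\tilde z) := \langle n \rangle - \tilde z$ vanishes to second order.
It is bounded by $2R$, so the Schwarz lemma gives
\[
	\|E(\tilde z)\|_\infty \leq 2R \|\tilde z\|_\infty^2 / r_V^2.
\]
Let $r' := r_V^2/(16R)$.
On $\|\tilde z\|_\infty \leq r'$, the map $E$ is bounded by $r'/8$, and it is $\frac12$-Lipschitz in the maximum norm by Cauchy's estimate.
For $\|\rho\|_\infty < r'/2$, the contraction $\tilde z \mapsto \rho - E(\tilde z)$ therefore has a unique fixed point in this polydisc, which depends holomorphically on $\rho$.
This defines $z(\rho)$.

To bound $\log Z$, follow the ray $t\tilde z$, $0 < t \leq 1$, with $\|\tilde z\|_\infty \leq r'$.
Along it,
\[
	\frac{\dd}{\dd t} \log Z = \frac1t \sum_x \langle n_x \rangle + \langle n \rangle \cdot \frac{\dd}{\dd t} \langle \nabla H_V \rangle.
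\]
The expectations are holomorphic for $|t| \leq 2$.
The Schwarz lemma gives $|\langle n_x \rangle| \leq Rt$.
By \eqref{eq:bounds}, \eqref{eq:gradient} and Cauchy's estimate, the last derivative has norm at most $MR|\Lambda|^{1/2}$.
Integration yields $|\log Z| \leq (R + MR^2)|\Lambda|$.
\hfill $\square$

\subsection{Proof of Proposition~\ref{prop:necessity}}

At $\beta = 0$, the state is the product state with densities $\rho$, and \eqref{eq:dressing} gives $\partial_\beta h = \nabla H_V(\rho)$.
Up to a constant, the derivative of the logarithm of the weight is thus
\[
	\nabla H_V(\rho) \cdot n - H_V(n) = - \sum_{|X| \geq 2} \partial^X H_V(\rho) \, (n - \rho)^X + \mathrm{const}.
\]
It follows that the densities have derivative zero and that the susceptibility has derivative $-\Sigma \, \nabla^2 H_V(\rho) \, \Sigma$, where $\Sigma := \diag(\rho(1-\rho))$.
By Cauchy's estimate, this matrix has norm at most $KR^2$.
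Since $|\rho_x (1 - \rho_x)| \geq R^2/2$, we obtain $\|\nabla^2 H_V(\rho)\| \leq 4KR^{-2}$ whenever all $|\rho_x| = R$.
The maximum principle extends this bound to the polydisc.
\hfill $\square$

\end{document}
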